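\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Zzz}{{\mathbb Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Flag triangulations and generators of high degree]
{Flag unimodular triangulations and toric ideals with generators of
arbitrarily high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The toric ideal of a lattice polytope with a regular flag unimodular
triangulation is generated by quadrics. We show that no degree bound
survives when regularity is dropped. For every $k \geq 3$ we construct a
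lattice polytope of dimension $2k-2$ which has a flag unimodular
triangulation and whose toric ideal has a minimal generator of degree~$k$.
The largest possible degree therefore grows linearly with the dimension, as
it does for arbitrary normal polytopes. The degrees are also unbounded for
reflexive polytopes, and quadratic generation first fails in dimension
three. The construction starts from a rule on pairs of arrows in a circulant
digraph. It uses a general filling theorem, which completes a flag
unimodular triangulation of the boundary of a polytope to one of a polytope
of one dimension higher.
\end{abstract}

\maketitle

\section{Introduction}

A flag triangulation is specified by a rule that says which pairs of
vertices are joined by an edge. Ehrenborg, Hetyei and Readdy~\cite{EHR}
classified the uniform rules of this kind for the boundary of the full root
polytope of type~$A$. Their verification that a rule gives a triangulation
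uses no height function. It thus does not show that the triangulation is
regular, and they single out three of their fifteen triangulations whose
geometry calls for further study.

Regularity is the link between such rules and commutative algebra. By a
theorem of Sturmfels~\cite[Chapter~8]{Sturmfels}, a regular flag unimodular
triangulation of a lattice polytope yields a quadratic Gr\"obner basis of
its toric ideal. This is a principal reason for the search for flag
unimodular triangulations; see~\cite{HPPS} for a survey. What does such a
triangulation say about the toric ideal when it is not regular?

Recent work points in both directions. The Stanley--Reisner ring of the
triangulation is Koszul~\cite{Froberg} and has the same multigraded Hilbert
function as the toric ring. Liu and Tang~\cite{Liu_Tang} showed that
regularity is not needed to deduce that the $h^{*}$-polynomial of a
Gorenstein polytope is $\gamma$-positive. The base polytope of the Fano
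matroid has flag unimodular triangulations~\cite{DFMR}, none of which is
regular~\cite{BCLLM,DFMR}, and its toric ideal is still generated by
quadrics. On the other hand, Morales~\cite{Morales} found a $(0,1)$-polytope
with a flag unimodular triangulation whose toric ideal is not generated by
quadrics. This is the closest earlier result to ours. The non-quadratic
ideals reported there require one cubic generator, which leaves room for the
possibility that the flag condition forces generation in degree three, or in
some other fixed degree.

We rule out this possibility. For every $k \geq 3$ there is a polytope of
dimension $2k-2$ with a flag unimodular triangulation and a minimal
generator of degree~$k$. Since normality alone bounds the degree by the
dimension plus one, the flag condition improves the general bound by at most
a factor of two. We also obtain reflexive examples, and we show that the
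least dimension in which quadratic generation fails is three. None of the
proofs relies on a computer.

Section~\ref{section_preliminaries} collects the tools we need. In
Section~\ref{section_main} we state the main theorem, reduce it to two
results about cones, and derive its corollaries. These two results are
proved in Sections~\ref{section_arrows} and~\ref{section_filling}.
Section~\ref{section_three} treats dimension three, and the last section
lists open questions.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{Triangulations and toric ideals}

Let $N \cong \Zzz^{d}$ be a lattice in the vector space $N_{\Rrr}$. A
simplex with vertices $p_{0}, \ldots, p_{m}$ in $N$ is {\em unimodular} if
the vectors $p_{1}-p_{0}, \ldots, p_{m}-p_{0}$ are part of a basis of~$N$. A
geometric simplicial complex is unimodular if all of its simplices are. We
identify a simplex with its vertex set. A {\em clique} is a set of pairwise
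adjacent vertices, and a complex is {\em flag} if every clique is a face.

The {\em toric ideal} $I_{P}$ of a lattice polytope $P \subset N_{\Rrr}$,
over an arbitrary field, lies in the polynomial ring with one variable
$X_{p}$ for each $p \in P \cap N$. It is spanned by the binomials
$X_{p_{1}} \cdots X_{p_{k}} - X_{q_{1}} \cdots X_{q_{k}}$ such that
$p_{1} + \cdots + p_{k} = q_{1} + \cdots + q_{k}$. A {\em $k$-decomposition}
of $\omega \in N$ is a multiset of $k$ lattice points of $P$ with
sum~$\omega$.

Suppose that $P$ has a unimodular triangulation and that
$\omega \in kP \cap N$. Then $\omega$ has a $k$-decomposition supported on a
face of the triangulation, since the barycentric coordinates of $\omega/k$
in a simplex containing it are multiples of~$1/k$. In particular, $P$ is
normal.

We detect minimal generators by the following standard criterion.

\begin{lemma}
\label{lemma_generator}
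Let $A \subseteq P \cap N$. Assume that every $k$-decomposition of $\omega$
is either contained in $A$ or disjoint from~$A$, and that both kinds occur.
Then $I_{P}$ has a minimal generator of degree~$k$.
\end{lemma}
\begin{proof}
Give $X_{p}$ the multidegree $(p,1)$. For a polynomial of multidegree
$(\omega,k)$, let $\lambda$ be the sum of the coefficients of its monomials
of the first kind. In this multidegree, the ideal generated by the elements
of $I_{P}$ of degree less than $k$ is spanned by products $X_{p} \cdot f$
with $f \in I_{P}$. The monomials of such a product are all of one kind, and
their coefficients add up to zero. Hence $\lambda$ vanishes on these
products. However, $\lambda$ does not vanish on the difference of two
monomials of different kinds, which belongs to~$I_{P}$.
\end{proof}

\subsection{Unimodular fans}

A fan is {\em unimodular} if each of its cones is generated by part of a
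basis of~$N$. We view such a fan as a simplicial complex whose vertices are
the primitive generators of its rays. We use two classical theorems. The
first is toric resolution of singularities~\cite[Theorem~11.1.9]{CLS}.

\begin{theorem}
\label{theorem_resolution}
Every rational fan has a unimodular refinement which contains all the
unimodular cones of the original fan.
\end{theorem}

For the second, see~\cite[Chapter~III, Theorem~4.1]{KKMS} and
also~\cite[Section~4]{HPPS}.

\begin{theorem}[Knudsen--Mumford--Waterman]
\label{theorem_KMW}
Let $\Gamma$ be a finite geometric simplicial complex with rational
vertices. Then for some positive integer $c$ the dilated complex $c\Gamma$
has a unimodular subdivision.
\end{theorem}

To {\em subdivide a face} $\rho$ of a unimodular fan means to perform the
stellar subdivision at the sum $b_{\rho}$ of its vertices. The result is
again unimodular.

Subdividing an edge $\{p,q\}$ also preserves the flag property. Indeed, a
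clique which avoids the new vertex $p+q$ is an old face not containing the
edge, so it is still a face. In a clique which contains $p+q$, the remaining
vertices together with $p$ and $q$ form an old clique, and hence an old
face. The given clique is one of the faces into which this old face is cut.

\subsection{Chimneys}

We recall the chimney construction; compare~\cite[Section~2]{HPPS}. Let
$\Gamma$ be a unimodular complex, and let $b \leq t$ be two functions on
$|\Gamma|$ which are affine on each simplex and integral at the vertices.
The {\em chimney} is the set
$$
\{(y,h) \: : \: y \in |\Gamma|, \ b(y) \leq h \leq t(y)\}.
$$
A {\em step} over the vertex $p$ is a segment from $(p,h-1)$ to $(p,h)$,
where $h$ is an integer with $b(p) < h \leq t(p)$. A {\em schedule} assigns
to each face of $\Gamma$ a linear order of the steps over its vertices. We
require that the steps over any one vertex are ordered from bottom to top,
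and that the orders are compatible with passing to smaller faces. A linear
order of all the steps which meets the first requirement gives a schedule,
but not every schedule arises in this way.

\begin{lemma}
\label{lemma_chimney}
A schedule determines a unimodular triangulation of the chimney with the
following properties.
\begin{enumerate}[(a)]
\item Each face projects onto a face of $\Gamma$.
\item Each clique which projects onto a face of $\Gamma$ is a face. In
particular, if $\Gamma$ is flag then so is the triangulation.
\item Let $\{p,q\}$ be an edge of $\Gamma$ with at least one step over each
end, and assume that all steps over $p$ precede all steps over~$q$. Then the
vertices $(p,h)$ and $(q,h')$ are adjacent if and only if $h = t(p)$ or
$h' = b(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a face of $\Gamma$. Start from its lowest lift and raise the vertices
one step at a time, in the given order, until the highest lift is reached.
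Each step sweeps out a unimodular simplex, and these simplices triangulate
the part of the chimney over the face. (If there are no steps, this part is
a single unimodular simplex.) The triangulations agree over common faces,
and~(a) holds.

Let the steps over the fixed face take place at distinct real times. To the
point $(p,h)$ assign the closed time interval from the step arriving at it
to the step leaving it. The interval extends to $-\infty$ if $h = b(p)$ and
to $+\infty$ if $h = t(p)$. A set of points is a face exactly when their
intervals have a common point. Part~(c) follows directly, and~(b) follows
since pairwise intersecting intervals have a common point.
\end{proof}

\section{Generators of high degree}
\label{section_main}

\subsection{The main theorem}

Our main result is the following.

\begin{theorem}
\label{theorem_main}
For every $k \geq 3$ there is a lattice polytope $P$ of dimension $2k-2$
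such that $P$ has a flag unimodular triangulation and, over every field, the
toric ideal $I_{P}$ has a minimal generator of degree~$k$.
\end{theorem}

The polytope will be a truncation of a cone whose boundary is triangulated
in advance.

\begin{definition}
A {\em flag-bounded cone} is a triple $(C,\delta,K)$ such that:
\begin{enumerate}
\item $C \subset N_{\Rrr}$ is a full-dimensional rational polyhedral cone of
dimension at least two;
\item $\delta : N \longrightarrow \Zzz$ is a linear function which is
positive on $C - \{0\}$;
\item $K$ is a flag unimodular fan with support $\partial C$, and
$\delta(a) = 1$ for every vertex $a$ of~$K$.
\end{enumerate}
We write $A$ for the vertex set of~$K$. An interior point $\omega$ of $C$ is
{\em critical of degree~$k$} if it is a sum of $k$ elements of~$A$ and, for
every $a \in A$, the point $\omega - a$ is not in the interior of~$C$.
\end{definition}

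Thus $K$ is a flag unimodular triangulation of the boundary of the lattice
polytope $C \cap \{\delta = 1\}$. It need not extend to a triangulation of
this polytope. The two ingredients of Theorem~\ref{theorem_main} are as
follows.

\begin{proposition}
\label{proposition_cone}
For every $k \geq 3$ there is a flag-bounded cone of dimension $2k-2$ which
has a critical point of degree~$k$.
\end{proposition}

\begin{theorem}[Filling theorem]
\label{theorem_filling}
Let $(C,\delta,K)$ be a flag-bounded cone. Then there are a full-dimensional
lattice polytope $P \subset C$, having an interior lattice point, and a flag
unimodular triangulation $\triangle$ of $P$ such that:
\begin{enumerate}[(a)]
\item the set of lattice points of $P \cap \partial C$ is $A \cup \{0\}$;
\item a subset of $A$ is a face of $\triangle$ if and only if it is a face
of~$K$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
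Take the cone and the critical point $\omega$ from
Proposition~\ref{proposition_cone}, and apply Theorem~\ref{theorem_filling}.
We check the hypotheses of Lemma~\ref{lemma_generator}.

Suppose that a $k$-decomposition of $\omega$ contains an element $a \in A$.
The other $k-1$ points lie in~$C$, and their sum $\omega - a$ is not
interior to~$C$. Hence none of them is interior to~$C$, and by~(a) they
belong to $A \cup \{0\}$. Since $\delta(\omega - a) = k-1$, they all belong
to~$A$. Thus every $k$-decomposition is contained in $A$ or disjoint
from~$A$.

A decomposition of the first kind exists by the definition of a critical
point. In particular $\omega \in kP$, so $\omega$ also has a
$k$-decomposition supported on a face of~$\triangle$. If this face were
contained in~$A$, then by~(b) it would be a face of~$K$, and $\omega$ would
lie in~$\partial C$. This decomposition is therefore of the second kind.
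\end{proof}

\subsection{Consequences}

For $d \geq 2$, let $g(d)$ be the largest degree of a minimal generator
of~$I_{P}$, where $P$ ranges over the $d$-dimensional lattice polytopes with
a flag unimodular triangulation.

\begin{corollary}
\label{corollary_growth}
For $d \geq 4$ we have $\lfloor d/2 \rfloor + 1 \leq g(d) \leq d+1$.
Furthermore, for every $k \geq 3$ there is a polytope of dimension $2k-1$
with a flag unimodular triangulation whose projective toric variety is not
cut out, even as a scheme, by forms of degree less than~$k$.
\end{corollary}
\begin{proof}
The upper bound holds for all normal polytopes of
dimension~$d$~\cite[Theorem~13.14]{Sturmfels}. Theorem~\ref{theorem_main}
gives the lower bound for even~$d$. The lattice pyramid over its polytope
$P$ is triangulated by the cone over~$\triangle$, which is flag and
unimodular. The toric ideal of the pyramid is generated by~$I_{P}$, which
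gives the lower bound for odd~$d$. In the affine chart at the apex, the
variety of the pyramid has the ideal~$I_{P}$. The forms of degree less than
$k$ generate a proper subideal in this chart.
\end{proof}

A lattice polytope is {\em reflexive} if it has an interior lattice point at
lattice distance one from every facet. The next proof uses the wedge
construction of Haase and Melnikov~\cite{Haase_Melnikov}.

\begin{corollary}
\label{corollary_reflexive}
For every $k \geq 3$ there is a reflexive polytope with a flag unimodular
triangulation whose toric ideal has a minimal generator of degree~$k$.
\end{corollary}
\begin{proof}
The polytope $P$ constructed above has an interior lattice point~$p$.
Describe $P$ by inequalities $\ell_{i} \geq 0$, where the $\ell_{i}$ are
integral affine functions with $\ell_{i}(p) \geq 1$. If $\ell_{j}(p) > 1$,
replace $P$ by the chimney
$\{(y,h) : y \in P, \ 0 \leq h \leq \ell_{j}(y)\}$ and $p$ by $(p,1)$. The
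new polytope has a flag unimodular triangulation by
Lemma~\ref{lemma_chimney}, and it has $P$ as a face. The function $\ell_{j}$
is replaced by $h$ and $\ell_{j} - h$, whose values at the new point are $1$
and $\ell_{j}(p) - 1$. Hence the sum $\sum_{i} (\ell_{i}(p) - 1)$ drops by
one.

After finitely many repetitions we reach a reflexive polytope having $P$ as
a face. The point $\omega$ has the same $k$-decompositions in this polytope
as in the face~$P$, so Lemma~\ref{lemma_generator} still applies.
\end{proof}

\section{A flag rule on the arrows of a circulant digraph}
\label{section_arrows}

In this section we prove Proposition~\ref{proposition_cone}. Let $n = 2k-3$.
Consider the digraph on the nodes $0, 1, \ldots, n-1$, read modulo~$n$,
whose arrow set $E$ consists of the $n$ {\em short} arrows $(i,i+1)$ and the
$n$ {\em long} arrows $(i,i+2)$. The short arrows form a directed cycle~$S$.
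As $n$ is odd, the long arrows also form a single directed cycle~$L$.

\begin{lemma}
\label{lemma_cycles}
Any two directed cycles have a node in common.
\end{lemma}
\begin{proof}
Along a directed cycle the increments $1$ and $2$ add up to a positive
multiple of~$n$. Hence the cycle visits at least $(n+1)/2$ nodes.
\end{proof}

Call two vectors $c, c' \in \Rrr^{E}$ {\em equivalent} if there is a vector
$p \in \Rrr^{n}$ such that
\begin{equation}
\label{equation_potential}
c'_{(i,j)} = c_{(i,j)} + p_{j} - p_{i}
\quad \text{for all } (i,j) \in E.
\end{equation}
Let $N_{\Rrr}$ be the quotient space, let $v_{e}$ be the class of the unit
vector of the arrow~$e$, and let $N$ be the group generated by the~$v_{e}$.
These vectors form the linear Gale dual of the vertices of the root polytope
which correspond to the arrows in~$E$.

Given a spanning tree of the underlying undirected multigraph, each class
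has a unique representative which vanishes on the tree. This representative
is integral when the class lies in~$N$. Hence $N$ is a lattice of rank
$2n - (n-1) = 2k-2$, and the arrows outside any spanning tree give a basis
of~$N$.

Let $C$ be the cone generated by the vectors~$v_{e}$. Each directed cycle
$Z$ defines a linear function $\ell_{Z}(c) = \sum_{e \in Z} c_{e}$
on~$N_{\Rrr}$. The function $\delta = \ell_{S} + \ell_{L}$ takes the value
$1$ at every~$v_{e}$. The dual cone of $C$ consists of the nonnegative
circulations, and each of these is a nonnegative combination of directed
cycles. Therefore a point $y \in C$ lies in $\partial C$ if and only if
$\ell_{Z}(y) = 0$ for some directed cycle~$Z$.

Our rule is that {\em two arrows are adjacent when they have different
tails.} Let $K$ be the collection of cones generated by the sets
$\{v_{e} : e \in \sigma\}$, where $\sigma \subset E$ is a clique for this
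rule.

\begin{lemma}
\label{lemma_fan}
The collection $K$ is a flag unimodular fan with support~$\partial C$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a maximal clique. Its complement $E - \sigma$ contains
exactly one arrow leaving each node, so every connected component of
$E - \sigma$ contains a directed cycle. By Lemma~\ref{lemma_cycles} there is
only one component. Since $E - \sigma$ contains a spanning tree, the cone of
$\sigma$ is unimodular. Since $E - \sigma$ contains a directed cycle, this
cone lies in~$\partial C$.

Call $c \in \Rrr^{E}$ {\em reduced} if $c \geq 0$ and $c$ vanishes on at
least one arrow leaving each node. Equivalently, $c$ is nonnegative and its
support is a clique. It remains to show that each $y \in \partial C$ has
exactly one reduced representative. This implies that the cones
cover~$\partial C$ and meet in common faces, and that the faces of the
resulting fan are exactly the cliques.

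For existence, choose a representative $c \geq 0$ of $y$ and a directed
cycle $Z$ on which $c$ vanishes. Fix a node $r$ of~$Z$. Let $p_{i}$ be the
least $c$-length of a directed path from $i$ to~$r$, and define $c'$
by~\eqref{equation_potential}. The triangle inequality gives $c' \geq 0$.
For $i \neq r$, the vector $c'$ vanishes on the first arrow of a shortest
path from $i$ to~$r$. It also vanishes on the arrow of $Z$ leaving~$r$,
because $p$ is zero on the nodes of~$Z$. Thus $c'$ is reduced.

For uniqueness, let $c$ and $c'$ be reduced vectors related
by~\eqref{equation_potential}. Let $i$ be a node at which $p$ is maximal,
and choose an arrow $(i,j)$ on which $c$ vanishes. Then
$p_{j} - p_{i} = c'_{(i,j)} \geq 0$, so $p$ is also maximal at~$j$. Hence
there is a directed cycle on whose nodes $p$ is maximal. Using the arrows on
which $c'$ vanishes, we find in the same way a directed cycle on whose nodes
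$p$ is minimal. By Lemma~\ref{lemma_cycles} the vector $p$ is constant, and
so $c = c'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_cone}]
By Lemma~\ref{lemma_fan} the triple $(C,\delta,K)$ is a flag-bounded cone of
dimension $2k-2$. Let
$$
F = \{(0,1), (2,3), \ldots, (n-3,n-2), (n-1,0)\} \cup \{(n-1,1)\}
$$
consist of the short arrows with an even tail and one long arrow. It has
$(n+1)/2 + 1 = k$ elements. We claim that $\omega = \sum_{e \in F} v_{e}$ is
critical. Note that $\ell_{Z}(\omega) = |Z \cap F|$.

Suppose that a directed cycle avoids~$F$. It cannot visit the node $n-1$, as
both arrows leaving this node are in~$F$. It must use an arrow from a larger
node to a smaller one, and the only such arrow outside $F$ is $(n-2,0)$.
From the node $0$ it is then forced to follow long arrows through
$2, 4, \ldots, n-1$, a contradiction. Hence $\omega$ is interior to~$C$.

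Next we show that every arrow $e$ lies on a directed cycle $Z$ with
$|Z \cap F| = 1$. Then $\ell_{Z}(\omega - v_{e}) = 0$, so $\omega - v_{e}$
is not interior to~$C$. For a long arrow take $Z = L$. For the short arrow
$e = (j,j+1)$, where $0 \leq j \leq n-1$, let $Z$ consist of $e$ and the
long arrows with tails $j+1, j+3, \ldots, j+n-2$. This cycle contains
$(n-1,1)$ exactly when $n-1-j$ is odd, that is, when $j$ is odd. Its only
short arrow $e$ belongs to $F$ exactly when $j$ is even. In both cases
$|Z \cap F| = 1$.
\end{proof}

\begin{remark}
{\em
As an abstract complex, $K$ is the boundary of the $n$-dimensional
cross-polytope. For $n = 3$ the polytope $C \cap \{\delta = 1\}$ is a
triangular prism, and $K$ is the cyclic choice of diagonals known from
Sch\"onhardt's polyhedron~\cite{Schonhardt}. In general this polytope is the
cographic root polytope of an Eulerian digraph. Such polytopes, and their
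triangulations by arborescences, were studied by Li and Postnikov and by
T\'othm\'er\'esz; see~\cite{Tothmeresz}. The shortest path argument above is
the one underlying those triangulations. Here Lemma~\ref{lemma_cycles}
allows us to triangulate the boundary without fixing a root.
}
\end{remark}

\section{Proof of the filling theorem}
\label{section_filling}

We first extend $K$ to a flag unimodular fan on all of~$C$. The new vertices
may have large values of~$\delta$, but we arrange that the cones they span
form a convex set. We can then truncate the rays of $K$ at their first
lattice points and the new rays far from the origin.

\subsection{Extending the fan}

\begin{proposition}
\label{proposition_extension}
Let $(C,\delta,K)$ be a flag-bounded cone. There is a flag unimodular fan
$\Sigma$ with support $C$ such that:
\begin{enumerate}[(a)]
\item $K$ is the subcomplex of $\Sigma$ induced on~$A$;
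\item the function $\psi : C \longrightarrow \Rrr$ which is linear on each
cone of~$\Sigma$, equals $1$ on~$A$, and equals $0$ on all other vertices,
is convex.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an interior lattice point $q_{0}$ of~$C$, and let $\Sigma_{0}$ be the
fan obtained by joining $K$ with the ray through~$q_{0}$. Set
$$
\mu(y) = \min_{\ell} \frac{\ell(y)}{\ell(q_{0})},
$$
where $\ell \geq 0$ runs over the facet inequalities of~$C$. This function
is concave, zero on $\partial C$, positive in the interior, and rational at
lattice points. For $y \in \partial C$ and $s \geq 0$ we have
$\mu(y + s q_{0}) = s$, so $\mu$ is linear on each cone of~$\Sigma_{0}$.

By Theorem~\ref{theorem_resolution} there is a unimodular refinement
$\Sigma_{1}$ of $\Sigma_{0}$ which contains~$K$. Subdivide all the faces of
$\Sigma_{1}$ that are not in~$K$, in order of decreasing dimension. The
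faces of the resulting unimodular fan $\Sigma_{2}$ are the sets
$$
\sigma \cup \{b_{\rho_{1}}, \ldots, b_{\rho_{m}}\},
\quad \text{where } \sigma \in K, \ \rho_{i} \in \Sigma_{1} - K
\text{ and } \sigma \subset \rho_{1} \subset \cdots \subset \rho_{m}.
$$
As $K$ is flag, these conditions can be tested on pairs of vertices. Hence
$\Sigma_{2}$ is flag, and it satisfies~(a).

Since $K$ covers $\partial C$, the vertices of $\Sigma_{2}$ outside $A$ are
interior to~$C$. We may therefore choose a positive integer $M$ such that
$$
\varphi = \delta - M \cdot \mu
$$
takes a negative integer value at each of them. The function $\varphi$ is
convex, is linear on each cone of~$\Sigma_{2}$, and equals $1$ on~$A$.

Call an edge $\{a,q\}$ {\em bad} if $a \in A$ and $\varphi(q) < 0$.
Subdividing a bad edge keeps the fan flag and unimodular and preserves~(a).
The new vertex satisfies $\varphi(a+q) = \varphi(q) + 1 \leq 0$. We treat
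the elements $a \in A$ one at a time, and subdivide bad edges at $a$ as long
as there are any. Each such subdivision replaces the neighbor $q$ of $a$ by
$a+q$ and leaves the other neighbors of $a$ unchanged. The sum of
$|\varphi|$ over the neighbors of $a$ thus drops by one, and the treatment
of $a$ ends.

An element $a' \in A$ treated earlier acquires no bad edge. Indeed, $a'$ is
not adjacent to~$q$, and so it does not become adjacent to $a+q$.

Let $\Sigma$ be the final fan. It has no bad edges, and $\varphi \leq 0$ at
all of its vertices outside~$A$. Hence $\varphi$ does not change sign on any
cone of~$\Sigma$. The convex function $\max(\varphi,0)$ is therefore linear
on each cone, and it agrees with $\psi$ at the vertices. This proves~(b).
\end{proof}

\subsection{Flag subdivisions of dilated complexes}

We need Theorem~\ref{theorem_KMW} with a flag subdivision in its conclusion.

\begin{lemma}
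\label{lemma_simplex}
The simplex
$\Delta = \{y \in \Rrr_{\geq 0}^{r} : y_{1} + \cdots + y_{r} = r\}$ has a
flag unimodular triangulation in which the supports of any two adjacent
vertices are comparable under inclusion.
\end{lemma}
\begin{proof}
Consider the polytope
$$
W = \Bigl\{(u,w) \in [0,1]^{r} \times \Rrr_{\geq 0}^{r} \: : \:
\sum_{j} u_{j} + \sum_{j} w_{j} = r \Bigr\}.
$$
After eliminating $w_{r}$, it is obtained from the cube $[0,1]^{r}$ by the
successive chimneys
$0 \leq w_{j} \leq r - \sum_{i} u_{i} - w_{1} - \cdots - w_{j-1}$ for
$1 \leq j \leq r-1$. The chains in the Boolean lattice form a flag
unimodular triangulation of the cube. By Lemma~\ref{lemma_chimney}, the
polytope $W$ has a flag unimodular triangulation in which the $u$-parts of
adjacent vertices are comparable.

Let $W'$ be the set of points of $W$ such that, for each~$j$, we have
$w_{j} = 0$ or $u_{j} = 1$. It is a union of faces of~$W$, so it carries a
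subcomplex of the triangulation. A simplex belongs to this subcomplex
unless, for some~$j$, it has a vertex with $w_{j} > 0$ and a vertex,
possibly the same one, with $u_{j} = 0$. Hence the subcomplex is flag.

The map $(u,w) \longmapsto u + w$ is a bijection from $W'$ to~$\Delta$, with
inverse determined by $u_{j} = \min(y_{j},1)$. On each face of $W$ contained
in~$W'$, both the map and its inverse are integral and affine. The
subcomplex is thus carried to a flag unimodular triangulation of~$\Delta$.
For a lattice point~$y$, the vector $u$ is the indicator vector of the
support of~$y$, and the last assertion follows.
\end{proof}

\begin{lemma}
\label{lemma_dilation}
Let $\Gamma$ be a finite geometric simplicial complex with rational
vertices. There are arbitrarily large integers $D$ such that $D\Gamma$ has a
flag unimodular subdivision.
\end{lemma}
\begin{proof}
We may first dilate $\Gamma$ as much as we like. By
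Theorem~\ref{theorem_KMW} we may then assume that $\Gamma$ is unimodular.
Let $r$ be its number of vertices. Barycentric coordinates identify
$r\Gamma$ with a union of faces of the simplex $\Delta$ of
Lemma~\ref{lemma_simplex}, and they preserve the lattice on each face.
Restrict the triangulation of $\Delta$ to this union. A clique of the
restriction is a simplex of the triangulation of~$\Delta$. The supports of
its vertices form a chain, whose largest member is a face of~$\Gamma$. Hence
the clique is a face of the restriction.
\end{proof}

\subsection{Truncating the cone}

\begin{proof}[Proof of Theorem~\ref{theorem_filling}]
Let $\Sigma$ and $\psi$ be as in Proposition~\ref{proposition_extension}.
For a face $\tau$ of $\Sigma$ disjoint from $A$ set
$$
\Delta_{\tau} = \conv(\{0\} \cup \{q/\delta(q) : q \in \tau\}).
$$
These simplices and their faces form a rational simplicial complex~$\Gamma$.
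By Lemma~\ref{lemma_dilation} we can choose an integer~$D$, larger than
$\delta(q)$ for every vertex $q$ of~$\Sigma$, and a flag unimodular
subdivision $T$ of~$D\Gamma$. Define
\begin{equation}
\label{equation_P}
P = \{y \in C \: : \: \delta(y) + (D-1) \cdot \psi(y) \leq D\}.
\end{equation}
This set is convex because $\psi$ is convex.

Write a face of $\Sigma$ as $\sigma \cup \tau$, where $\sigma \subseteq A$
and $\tau \cap A = \emptyset$. On the cone of this face, the left-hand side
of the inequality in~\eqref{equation_P} is linear. It equals $D$ at each
element of~$\sigma$ and $\delta(q)$ at each $q \in \tau$. Hence $P$ meets
this cone in the lattice simplex $\conv(\sigma \cup D\Delta_{\tau})$, which
is the join of $\sigma$ and~$D\Delta_{\tau}$. These simplices
triangulate~$P$, so $P$ is a lattice polytope.

Every vertex of $\Sigma$ outside $A$ is an interior lattice point of~$P$.
The set $P \cap \partial C$ is the union of the unimodular simplices
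$\conv(\sigma \cup \{0\})$ for $\sigma \in K$, which proves~(a).

Now subdivide each $D\Delta_{\tau}$ according to $T$ and take the joins
with~$\sigma$. We obtain a triangulation $\triangle$ of~$P$. For $y \in C$,
let $\supp(y)$ be the smallest face of $\Sigma$ whose cone contains~$y$. The
faces of $\triangle$ are the sets $\sigma \cup \theta$ such that
\begin{equation}
\label{equation_faces}
\sigma \subseteq A, \qquad \theta \in T, \qquad
\sigma \cup \bigcup_{y \in \theta} \supp(y) \in \Sigma.
\end{equation}
Taking $\theta = \emptyset$ gives~(b).

In~\eqref{equation_faces} put $\tau = \bigcup_{y \in \theta} \supp(y)$. The
set $\sigma \cup \tau$ is part of a basis of~$N$, and $\theta$ is empty or
is a unimodular simplex in the lattice spanned by~$\tau$. Therefore the
simplex $\sigma \cup \theta$ is unimodular.

Finally, let $\sigma \cup \theta$ be a clique of~$\triangle$, where
$\sigma \subseteq A$ and $\theta$ consists of vertices of~$T$. Then $\theta$
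is a clique of~$T$, and hence a face of~$T$. By~\eqref{equation_faces},
applied to the vertices and edges of the clique, any two elements of
$\sigma \cup \bigcup_{y \in \theta} \supp(y)$ are adjacent in~$\Sigma$.
Since $\Sigma$ is flag, this set is a face of~$\Sigma$. Thus
$\sigma \cup \theta$ satisfies~\eqref{equation_faces}, and $\triangle$ is
flag.
\end{proof}

\section{The least dimension}
\label{section_three}

Theorem~\ref{theorem_main} gives a cubic generator in dimension four. A
direct construction saves one more dimension.

\begin{theorem}
\label{theorem_three}
There is a $3$-dimensional lattice polytope with $14$ lattice points which
has a flag unimodular triangulation and whose toric ideal has a minimal
generator of degree three. In dimension at most two, the toric ideal of a
polytope with a flag unimodular triangulation is generated by quadrics.
\end{theorem}
\begin{proof}
The toric ideal of a segment is generated by quadrics. By a theorem of
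Koelman~\cite{Koelman}, so is that of a polygon with at least four boundary
lattice points. If a polygon has only three boundary lattice points, they
form a clique in every lattice triangulation. A flag unimodular
triangulation then consists of one triangle, and the toric ideal is zero.
This proves the second statement.

For the first, let $v = (0,0,1)$ and set
$$
\begin{array}{lll}
x_{1} = (-1,0,0), & x_{2} = (2,-1,0), & x_{3} = (0,2,-1), \\
x'_{1} = (-1,0,2), & x'_{2} = (2,-1,1), & x'_{3} = (0,2,1), \\
z_{1} = (0,0,0), & z_{2} = (1,0,0), & z_{3} = (0,1,0),
\end{array}
$$
and $z'_{i} = z_{i} + v$. Indices are read modulo~$3$, and a bar denotes the
projection along~$v$. Let $P$ be the convex hull of the six points $x_{i}$
and~$x'_{i}$. It projects onto the triangle
$\bar{x}_{1}\bar{x}_{2}\bar{x}_{3}$. This triangle has a unimodular
triangulation $\Gamma$ into the seven triangles
$$
\bar{z}_{1}\bar{z}_{2}\bar{z}_{3}, \qquad
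\bar{x}_{i}\bar{z}_{i}\bar{z}_{i-1}, \qquad
\bar{x}_{i}\bar{x}_{i+1}\bar{z}_{i} \qquad (i = 1,2,3).
$$
The non-edges of $\Gamma$ are the pairs $\bar{x}_{i}\bar{z}_{i+1}$, and its
only clique which is not a face is $\bar{x}_{1}\bar{x}_{2}\bar{x}_{3}$.

{\em The triangulation.} Let $\Gamma_{0}$ and $\Gamma_{1}$ be the lifts of
$\Gamma$ to the unprimed and the primed points, respectively. In coordinates
$(\xi,\eta,\zeta)$, the bottom facet of $P$ lies in the plane
$1 + \xi + 3\eta + 7\zeta = 0$, and the points $z_{i}$ lie above this plane.
The affine lattice automorphism given by $z_{i} \longmapsto z'_{i+1}$, whose
linear part sends $v$ to~$-v$, maps $x_{i}$ to~$x'_{i+1}$. Hence $P$ is the
union of a lower cap below~$\Gamma_{0}$, the chimney between $\Gamma_{0}$
and~$\Gamma_{1}$, and an upper cap which is the image of the lower one.

The projection $(\xi,\eta,\zeta) \longmapsto (\xi,\eta+2\zeta)$ collapses
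the primitive segment $z_{1}x_{3}$ to the origin. It sends
$z_{2}, z_{3}, x_{1}, x_{2}$ to $(1,0), (0,1), (-1,0), (2,-1)$. In this
cyclic order these vectors generate a complete unimodular fan. The joins of
the segment $z_{1}x_{3}$ with the four edges of the cycle
$z_{2}z_{3}x_{1}x_{2}$ are thus unimodular tetrahedra which fit together
around the segment. The boundary of their union consists of $\Gamma_{0}$ and
the triangle $x_{1}x_{2}x_{3}$, so they triangulate the lower cap. Their
images triangulate the upper cap around the segment $z'_{2}x'_{1}$.

The chimney has at least one step over each vertex of~$\Gamma$. Write
$p \prec q$ when all steps over $p$ are to precede all steps over~$q$. On
the edges of $\Gamma$ impose
$$
\bar{x}_{i} \prec \bar{x}_{i+1} \quad (i = 1,2,3),
$$
and order every other edge according to the ranking in which $\bar{z}_{1}$
is first, $\bar{z}_{3}$ is second, the $\bar{x}_{i}$ come next, and
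$\bar{z}_{2}$ is last. These relations are acyclic on each triangle
of~$\Gamma$, so they define a schedule. Lemma~\ref{lemma_chimney} completes
a unimodular triangulation of~$P$. Its vertices are the $3+2+3$ lattice
points over the $\bar{x}_{i}$ and the $6$ lattice points over
the~$\bar{z}_{i}$.

{\em The flag property.} The only edges outside the chimney are $z_{1}x_{3}$
and $z'_{2}x'_{1}$. Consider a clique containing $z_{1}$ and~$x_{3}$. It has
no other point over $\bar{z}_{1}$ or~$\bar{x}_{3}$, since no other edge
joins these two vertical lines. As $\bar{z}_{1}$ is first,
Lemma~\ref{lemma_chimney}(c) shows that all its remaining points lie
in~$\Gamma_{0}$. It contains neither of the non-edges $x_{1}z_{2}$
and~$x_{2}z_{3}$, so it is a face of the lower cap. In the same way, as
$\bar{z}_{2}$ is last, a clique containing $z'_{2}$ and $x'_{1}$ is a face
of the upper cap.

Any other clique projects to a clique of~$\Gamma$. By
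Lemma~\ref{lemma_chimney}(b) we may assume that its projection is
$\bar{x}_{1}\bar{x}_{2}\bar{x}_{3}$. Pick a point $w_{i}$ of the clique over
each~$\bar{x}_{i}$. By Lemma~\ref{lemma_chimney}(c), for each $i$ we have
$w_{i} = x'_{i}$ or $w_{i+1} = x_{i+1}$. It follows that
$(w_{1},w_{2},w_{3})$ is either $(x_{1},x_{2},x_{3})$ or
$(x'_{1},x'_{2},x'_{3})$. Since this holds for every choice of the~$w_{i}$,
the clique is the bottom or the top facet of~$P$. Both are faces of the
triangulation.

{\em The generator.} Let $A$ be the set of lattice points of $P$ over
$\bar{x}_{1}$, $\bar{x}_{2}$ and~$\bar{x}_{3}$, and let
$$
\omega = (x_{1} + v) + x_{2} + x_{3} = z_{1} + z_{2} + z_{3}.
$$
Suppose that a $3$-decomposition of $\omega$ contains a point
over~$\bar{x}_{i}$. Then the projections of its other two points add up to
$\bar{x}_{i+1} + \bar{x}_{i+2}$. They therefore lie on the side
$\bar{x}_{i+1}\bar{x}_{i+2}$ of the triangle, whose only lattice points are
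its ends. Hence the decomposition is contained in~$A$, and
Lemma~\ref{lemma_generator} applies.
\end{proof}

\section{Concluding Remarks}

Corollary~\ref{corollary_growth} determines the order of growth of $g(d)$
but not its exact value. The proof of Theorem~\ref{theorem_main} turns any
flag-bounded cone of dimension $d$ with a critical point of degree $k$ into
the bound $g(d) \geq k$. Is $g(d) = d/2 + O(1)$?

By the same corollary, the flag condition gives no bound on the degrees
needed to define the toric variety as a scheme. We do not know whether
equations of bounded degree suffice to define it as a set.

The triangulations in~\cite{EHR} lie on the boundary of a reflexive
polytope, and they extend to the polytope by coning from the interior point.
Corollary~\ref{corollary_reflexive} does not assert that our triangulations
have this form. Are the degrees of the generators also unbounded for
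reflexive polytopes whose boundary has a flag unimodular triangulation?

\end{document}
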